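# Leray's Structure Theorem and Time Periodic Solutions to the Navier–Stokes Equations in Arbitrary Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega$ be an *arbitrary* open subset of $\mathbb R^3$. It is shown that the Navier–Stokes equations in $\Omega$ admit a weak solution which is strong outside a closed set of times of vanishing $1/2$-dimensional Hausdorff measure. This holds for all initial data of finite energy and, in the time periodic setting, for forces of any size. For the initial value problem, the energy inequality may start at all times outside a set of arbitrarily small measure. The proofs use maximal regularity in Hilbert spaces and no estimate for the pressure.

## 1. Introduction

The motion of a viscous incompressible fluid in an open set $\Omega\subset\mathbb R^3$ is governed by the system

$$
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=\operatorname{div}F,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0. \tag{NSE}
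$$

Here $u$ is the velocity, $p$ the pressure and $\operatorname{div}F$ the outer force. The system is supplemented either by the initial condition $u(0)=u_0$ or by the periodicity condition $u(t+T)=u(t)$.

For $\Omega=\mathbb R^3$, Leray [15] constructed weak solutions satisfying the *strong energy inequality*, that is, the energy inequality starting at almost every time. From it he deduced his *structure theorem*. It states that the solution is regular on a family of open intervals $I_j$ of full measure, and that the bounded ones satisfy $\sum_j|I_j|^{1/2}<\infty$. Scheffer [20] observed that the remaining times form an $\mathcal H^{1/2}$-null set. Integrability of higher derivatives across the singular times was found, in smooth settings, by Foias, Guillopé and Temam [8] and by Duff [5].

By Hopf's theorem [13], weak solutions exist in every domain. If the domain is unbounded, however, the approximating sequence may lose energy at infinity, and the strong energy inequality does not pass to the limit. In exterior domains this loss is excluded by estimates for the pressure, see Miyakawa and Sohr [18]. Farwig, Kozono and Sohr [6] developed an $L^q$-theory which yields the strong energy inequality and the structure theorem in all uniform $C^2$-domains.

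Closest to our method is the work of Heywood [12]. He obtained intervals of regularity without the strong energy inequality by estimating the approximations themselves. His argument uses $H^2$-estimates for the Stokes problem and thus a regular boundary.

Less is known for completely general domains. There exist local strong solutions [7, 21] and weak solutions whose energy decays [3]. Moreover, Wolf [23] developed a theory of interior partial regularity. To our knowledge, the structure theorem has not been established in this generality.

The study of time periodic weak solutions goes back to Yudovich [24] and Prodi [19]. Unbounded domains were treated, among others, by Maremonti and Padula [16] and by Galdi and Silvestre [10], see also the survey [9]. In this case the energy identity controls only the Dirichlet integral, so that the time a solution stays regular has to be estimated without reference to its kinetic energy.

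Our aim is to prove the structure theorem for *every* open set, both for the initial value problem and for the periodic problem. Nothing is assumed on the boundary or on the geometry at infinity. For forces which are analytic in time, we also obtain Duff's integrability exponents for all time derivatives of $\nabla u$.

Let us state clearly what is not achieved. We do not prove the strong energy inequality in arbitrary domains. We show instead that for each $\varepsilon>0$ there is a solution for which it fails at most on a set of starting times of measure $\varepsilon$, and there at most by the amount $\varepsilon$.

We comment briefly on the strategy. The $H^2$-estimate is replaced by a scale invariant estimate for $\nabla u$ in $L^4(0,T;L^2)$, in the spirit of Fujita–Kato [11] and Sohr [21]. It involves neither the domain nor the kinetic energy. Following Heywood, we apply it to a regularized equation. The limit is then controlled by an integrable function $m\ge\|\nabla u\|_2^2$, which records also the dissipation lost in the limit. For the initial value problem, the approximation is in addition restarted at a well-ordered set of times. Restarts have been used before to make energy defects small, see Basarić [1].

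The paper has the following structure. Notation and known facts are gathered in Section 2, and the results are stated in Section 3. Section 4 treats the regularized equation, and Section 5 derives a structure theorem for its limits. This is applied to (NSE) in Section 6.

## 2. Preliminaries

Throughout, $\Omega\subset\mathbb R^3$ is a nonempty open set. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\Omega)$. Let $C^\infty_{c,\sigma}$ be the space of smooth solenoidal vector fields with compact support in $\Omega$. Its closures in $L^2$ and $H^1$ are denoted by $H$ and $V$, and its completion with respect to $\|\nabla\cdot\|$ by $\dot V\subset L^6(\Omega)$.

Extending by zero, we have $\|v\|_{L^6}\le\|\nabla v\|$ on $\dot V$. By Hölder's inequality, the form $b(a,v,\varphi):=\int_\Omega (a\cdot\nabla)v\cdot\varphi\,dx$ thus satisfies

$$
|b(a,v,\varphi)|\le\|\nabla a\|\,\|\nabla v\|\,\|\varphi\|^{1/2}\|\nabla\varphi\|^{1/2}\qquad(a,v\in\dot V,\ \varphi\in V). \tag{2.1}
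$$

Moreover, $b(a,\varphi,\varphi)=0$.

The Stokes operator $A$ is the non-negative, injective, self-adjoint operator in $H$ associated with the form $(\nabla v,\nabla\varphi)$ on $V$. For $\lambda\ge0$ put $A_\lambda:=A+\lambda$. Since $\|\nabla\varphi\|\le\|A_\lambda^{1/2}\varphi\|$, there is a linear contraction $F\mapsto G$ from $L^2(\Omega)^{3\times3}$ to $H$ with

$$
-(F,\nabla\varphi)=(G,A_\lambda^{1/2}\varphi)\qquad(\varphi\in V). \tag{2.2}
$$

We use the following case of de Simon's theorem on maximal regularity.

**Proposition 2.1** ([4]). *There is an absolute constant $C$ such that, for every non-negative self-adjoint operator $B$ in $H$ and every $G\in L^4(0,\infty;H)$,*

$$
\Big\|t\mapsto B\int_0^te^{-(t-\tau)B}G(\tau)\,d\tau\Big\|_{L^4(0,\infty;H)}\le C\|G\|_{L^4(0,\infty;H)} .
$$

A *weak solution* on $[s,T)$ is a weakly continuous function $u:[s,T)\to H$ which belongs to $L^2_{\rm loc}([s,T);V)$ and satisfies, in the sense of distributions in time,

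$$
\frac{d}{dt}(u,\varphi)+(\nabla u,\nabla\varphi)+b(u,u,\varphi)=-(F,\nabla\varphi)\qquad(\varphi\in C^\infty_{c,\sigma}). \tag{2.3}
$$

For a weak solution on $[0,T)$ we define

$$
e(t):=\tfrac12\|u(t)\|^2+\int_0^t\big(\|\nabla u\|^2+(F,\nabla u)\big)\,d\tau .
$$

The *energy inequality from $s$* is the statement that $e(t)\le e(s)$ for all $t\ge s$.

We call $u$ *strong* on an open set of times if $\|\nabla u\|$ is locally in $L^4$ there. Strong solutions lie locally in Serrin's class $L^4(L^6)$. The next result is known for arbitrary domains.

**Proposition 2.2** ([17], [21, Sections V.1.4 and V.1.5]). *Let $F\in L^2(s,t;L^2)$ and let $v$ be a weak solution on $[s,t]$ with $\|\nabla v\|\in L^4(s,t)$. Then $v$ satisfies the energy equality on $[s,t]$. Every weak solution $u$ with $u(s)=v(s)$ which satisfies the energy inequality from $s$ coincides with $v$ on $[s,t]$.*

## 3. Main results

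We require the following condition on the force.

**Assumption F.** Let $0<T\le\infty$ and $F\in L^2(0,T;L^2(\Omega)^{3\times3})\cap L^4(0,T;L^2(\Omega)^{3\times3})$.

We say that $u$ has *Leray's structure* on $(0,T)$ if there is a bounded, relatively closed set $\Sigma\subset(0,T)$ such that

- $u$ is strong on $(0,T)\setminus\Sigma$,
- $\mathcal H^{1/2}(\Sigma)=0$,
- the bounded components $I_j$ of $(0,T)\setminus\Sigma$ satisfy $\sum_j|I_j|^{1/2}<\infty$.

### 3.1. The initial value problem

**Theorem 3.1.** *Let $\Omega\subset\mathbb R^3$ be open, let $u_0\in H$ and $\varepsilon>0$, and let Assumption F be satisfied. Then there is a weak solution $u$ on $[0,T)$ with $u(0)=u_0$ and the following properties.*

*a) The solution has Leray's structure on $(0,T)$.*

*b) The energy inequality holds from $s=0$ and from all $s$ outside a set of measure at most $\varepsilon$.*

*c) One has $e(t)\le e(s)+\varepsilon$ for all $0\le s\le t<T$.*

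*d) If $T=\infty$, then $\|u(t)\|\to0$ as $t\to\infty$.*

### 3.2. The time periodic problem

Here the mean velocity need not be square integrable. By a *$T$-periodic weak solution* we therefore mean a solution to (2.3) on $\mathbb R$ of the form $u=\bar u+w$, where $\bar u\in\dot V$ is independent of time, and $w\in L^\infty(\mathbb R;H)\cap L^2_{\rm loc}(\mathbb R;V)$ is $T$-periodic with mean value zero.

**Theorem 3.2.** *There are absolute constants $C,\eta_0>0$ with the following property. Let $\Omega\subset\mathbb R^3$ be open, let $T<\infty$, and let $F$ be $T$-periodic and satisfy Assumption F. Put $D:=\int_0^T\|F\|^2dt$. Then there is a $T$-periodic weak solution $u=\bar u+w$ such that*

*a) $\displaystyle\int_0^T\|\nabla u\|^2dt\le D$ and $\displaystyle\operatorname*{ess\,sup}_t\|w(t)\|^2\le C\big(D+T^{-1/3}D^{5/3}\big)$;*

*b) $u$ has Leray's structure on $(0,T)$;*

*c) $u$ is strong on all of $\mathbb R$ if $\|F\|_{L^4(0,T;L^2)}\le\eta_0$.*

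**Remark 3.3.** The condition in c) is invariant under the scaling of (NSE). It holds for bounded forces of arbitrary size as soon as $T\le\eta_0^4\|F\|_{L^\infty(0,T;L^2)}^{-4}$.

### 3.3. Forces which are analytic in time

**Assumption A.** Let $T<\infty$ and let $F$ extend to a bounded holomorphic function with values in $L^2(\Omega;\mathbb C^{3\times3})$ on a complex neighborhood of $[0,T]$.

**Theorem 3.4.** *Under Assumption A, the solutions and the sets $\Sigma$ in Theorems 3.1 and 3.2 may be chosen such that $u:(0,T)\setminus\Sigma\to\dot V$ is analytic and*

$$
\int_{(0,T)\setminus\Sigma}\|\nabla\partial_t^ku\|^{\frac{2}{4k+1}}\,dt<\infty\qquad(k\in\mathbb N_0). \tag{3.1}
$$

## 4. Estimates for a regularized equation

Choose an orthonormal basis $(\varphi_j)$ of $\dot V$ consisting of elements of $C^\infty_{c,\sigma}$, and put

$$
K_nv:=\sum_{j=1}^n(\nabla v,\nabla\varphi_j)\varphi_j=-\sum_{j=1}^n(v,\Delta\varphi_j)\varphi_j .
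$$

Then $K_n$ is an orthogonal projection in $\dot V$. By the second formula, it is also a bounded operator of finite rank on $H$. For $\lambda\ge0$ consider

$$
\frac{d}{dt}(u,\varphi)+(\nabla u,\nabla\varphi)+\lambda(u,\varphi)+b(K_nu,u,\varphi)=-(F,\nabla\varphi)\qquad(\varphi\in V). \tag{RNS}
$$

The nonlinearity is locally Lipschitz from $H$ to $V'$. Solutions in $C(H)\cap L^2(V)$ satisfy

$$
\tfrac12\tfrac{d}{dt}\|u\|^2+\|\nabla u\|^2+\lambda\|u\|^2=-(F,\nabla u). \tag{4.1}
$$

Hence each initial value in $H$ gives rise to a unique global solution in this class. We call these solutions, for any $n$ and $\lambda$, *approximate solutions*.

**Lemma 4.1.** *There are absolute constants $C_0,\eta>0$ such that the following holds. If $u$ is an approximate solution on $[s,t]$ with $u(s)\in V$ and*

$$
(t-s)^{1/4}\|\nabla u(s)\|+C_0\|F\|_{L^4(s,t;L^2)}\le\eta, \tag{4.2}
$$

*then $\|\nabla u\|_{L^4(s,t;L^2)}\le2\eta$.*

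*Proof.* We may assume $s=0$. Let $B(a,v)\in V'$ be the functional $b(a,v,\cdot)$, and let $G$ be given by (2.2). Then

$$
u(\tau)=e^{-\tau A_\lambda}u(0)+A_\lambda^{1/2}\int_0^\tau e^{-(\tau-\sigma)A_\lambda}G\,d\sigma-\int_0^\tau e^{-(\tau-\sigma)A_\lambda}B(K_nu,u)\,d\sigma . \tag{4.3}
$$

Inserting $\varphi=A^{j/2}e^{-\tau A_\lambda}h$ with $h\in H$ into (2.1) and using the spectral theorem, we find

$$
\|A^{j/2}e^{-\tau A_\lambda}B(a,v)\|\le\tau^{-\frac14-\frac j2}\|\nabla a\|\,\|\nabla v\|\qquad(j=0,1). \tag{4.4}
$$

Put $X(\tau):=\|\nabla u\|_{L^4(0,\tau;L^2)}$. The second term in (4.3) is estimated by Proposition 2.1. The third one lies in $L^\infty(0,t;V)$, because $K_nu$ is bounded and hence $B(K_nu,u)\in L^2(0,t;H)$. Thus $X$ is finite and continuous, and $X(0)=0$.

By the Hardy–Littlewood inequality, convolution with $\tau^{-3/4}$ maps $L^2$ into $L^4$. Since $\|\nabla K_nu\|\le\|\nabla u\|$, we obtain

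$$
X(\tau)\le t^{1/4}\|\nabla u(0)\|+C_0\|F\|_{L^4(0,t;L^2)}+C_0X(\tau)^2\le\eta+C_0X(\tau)^2
$$

with an absolute constant $C_0$. For $\eta:=1/(8C_0)$, this shows that $X$ never takes the value $2\eta$. $\square$

In the following, $F$ is continued beyond $T$ analytically if Assumption A holds, and by zero otherwise. Let $S_r:=\{\zeta\in\mathbb C:0<|\zeta|<r,\ |\arg\zeta|<\pi/4\}$.

**Proposition 4.2.** *Let Assumption F be satisfied. Then there is $\theta\in(0,1]$, depending only on $F$, with the following property. Let $s\in[0,T)$, $M\ge1$ and $r:=\theta M^{-2}$, and let $u$ be an approximate solution with $u(s)\in V$ and $\|\nabla u(s)\|^2\le M$. Then*

*a) $\|\nabla u\|_{L^4(s,s+r;L^2)}\le2\eta$;*

*b) under Assumption A, $u$ extends holomorphically to $s+S_r$, and $\|\nabla u\|\le CM^{1/2}$ there, where $C$ depends only on $F$.*

*Proof.* a) By the absolute continuity of the integral of $\|F\|^4$, condition (4.2) holds with $t=s+r$ if $\theta$ is small.

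b) Translate $s$ to $0$, and let $\theta$ be so small that $F$ and $F'$ are bounded on $S_\theta$, uniformly in $s$. Choose $0<\kappa\le1$ with $\kappa\|u(0)\|\le1$. Let $\mathbb E$ be the Banach space of bounded holomorphic functions from $S_r$ to the complexification of $V$, with the norm

$$
\|v\|_{\mathbb E}:=\sup_{S_r}\big(\|\nabla v\|+\kappa\|v\|\big).
$$

We read (4.3) as a fixed point equation in $\mathbb E$, integrating along the segment $[0,\zeta]$.

The first term has norm at most $2M^{1/2}$. For the second one, an integration by parts gives

$$
A_\lambda\int_0^\zeta e^{-(\zeta-\sigma)A_\lambda}G\,d\sigma=G(\zeta)-e^{-\zeta A_\lambda}G(0)-\int_0^\zeta e^{-(\zeta-\sigma)A_\lambda}G'\,d\sigma ,
$$

so its norm is bounded in terms of $F$. Estimate (4.4) remains true in $S_r$ up to an absolute constant. Hence the third term is given by a bilinear map on $\mathbb E$ of norm at most $Cr^{1/4}$.

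Since $r^{1/4}M^{1/2}=\theta^{1/4}$, the contraction principle yields, for small $\theta$, a fixed point of norm at most $CM^{1/2}$. Its restriction to $(0,r)$ solves (RNS) with initial value $u(0)$ and thus equals $u$. $\square$

## 5. An abstract structure theorem

Let Assumption F be satisfied and let $\theta$ be as in Proposition 4.2. For a non-negative function $m\in L^1(0,T)$ put

$$
r(s):=\theta\,(1+m(s))^{-2}\qquad\text{and}\qquad J_s:=(s,s+r(s))\cap(0,T).
$$

We say that $u\in L^2(0,T;\dot V)$ is *controlled by $m$* if the following holds for all $s$ in a set $\mathcal G\subset(0,T)$ of full measure: $m(s)<\infty$, and $u|_{J_s}$ is the weak limit in $L^2(J_s;\dot V)$ of approximate solutions $u_k$ with $u_k(s)\in V$ and $\|\nabla u_k(s)\|^2\le1+m(s)$. The sequence may depend on $s$.

**Theorem 5.1.** *Let $u$ be controlled by $m$ and put $\Sigma:=(0,T)\setminus\bigcup_{s\in\mathcal G}J_s$.*

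*a) The function $u$ has Leray's structure with this set $\Sigma$. If $\mathcal I$ denotes the family of components of $(0,T)\setminus\Sigma$ whose right endpoint lies in $\Sigma$, then*

$$
\sum_{I\in\mathcal I}\min\{|I|,\theta/4\}^{1/2}\le\theta^{-1/2}\|m\|_{L^1(0,T)} . \tag{5.1}
$$

*b) Under Assumption A, $u$ is analytic on $(0,T)\setminus\Sigma$ and satisfies (3.1).*

*Proof.* The set $\Sigma$ is relatively closed. By Proposition 4.2 a) and weak lower semicontinuity, $u$ is strong on its complement.

**Step 1.** Let $t\in\Sigma$. Then $r(s)\le t-s$ for all $s\in\mathcal G$ with $s<t$. Consequently,

$$
m(s)\ge\frac12\Big(\frac{\theta}{t-s}\Big)^{1/2}\qquad(s\in\mathcal G,\ 0<t-s\le\theta/4). \tag{5.2}
$$

In particular, $\int_{t-\theta/4}^tm\,ds\ge\theta/2$ if $t>\theta/4$. Since $m$ is integrable, $\Sigma$ is bounded.

Each point $s\in\Sigma\cap\mathcal G$ is the left endpoint of a component of the complement of $\Sigma$. There are only countably many such points, so $|\Sigma|=0$.

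Integrating (5.2) over each $I\in\mathcal I$, with $t=\sup I$, proves (5.1). At most one component does not belong to $\mathcal I$, and only finitely many are longer than $\theta/4$. Thus $\sum_j|I_j|^{1/2}<\infty$.

**Step 2.** We use an argument of Besicovitch and Taylor [2]. Suppose $\Sigma\neq\emptyset$ and enumerate the components $I_j$ contained in the convex hull of $\Sigma$. Removing $I_1,\dots,I_N$ from this hull leaves finitely many intervals $Q$, which cover $\Sigma$. As $|\Sigma|=0$, we have $|Q|=\sum_{I_j\subset Q}|I_j|$. Hence

$$
\sum_Q|Q|^{1/2}\le\sum_{j>N}|I_j|^{1/2}\longrightarrow0\qquad(N\to\infty).
$$

This gives $\mathcal H^{1/2}(\Sigma)=0$ and completes the proof of a).

**Step 3.** Let Assumption A hold and let $s\in\mathcal G$. By Proposition 4.2 b) and Montel's theorem, a subsequence of $(u_k)$ converges weakly in $\dot V$ at every point of $s+S_{r(s)}$. The limit is holomorphic, is bounded by $C(1+m(s))^{1/2}$, and agrees with $u$ almost everywhere on $J_s$. This proves analyticity outside $\Sigma$.

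For $\rho>0$ put

$$
E_\rho:=\{s\in\mathcal G:r(s)<2\rho\}=\big\{s\in\mathcal G:1+m(s)>(\theta/2)^{1/2}\rho^{-1/2}\big\}.
$$

Let $t\in(\rho,T)$ and suppose that $(t-\rho,t-\rho/2)$ contains a point $s\in\mathcal G\setminus E_\rho$. Then the disc of radius $\rho/4$ about $t$ lies in $s+S_{r(s)}$, and $\|\nabla u\|\le C\rho^{-1/4}$ on it. By Cauchy's estimate,

$$
g_k(t):=\|\nabla\partial_t^ku(t)\|^{\frac2{4k+1}}\le C_k\rho^{-1/2}.
$$

For all other $t\in(\rho,T)$, the set $E_\rho$ has full measure in $(t-\rho,t-\rho/2)$. By Fubini's theorem, these $t$ form a set of measure at most $|E_\rho|$. With $y=\rho^{-1/2}$, we have shown that

$$
|\{g_k>C_ky\}|\le\min\{y^{-2},T\}+\big|\{1+m>(\theta/2)^{1/2}y\}\big|\qquad(y>0).
$$

The right-hand side is integrable over $(0,\infty)$, and (3.1) follows. $\square$

## 6. Proofs of the main theorems

Both constructions use the following passage to the limit.

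**Lemma 6.1.** *Let $I$ be a compact interval and let $u_n=v_n+z_n$ solve (RNS) on $I$ with index $n$ and $\lambda=\lambda_n\to0$. Assume that $v_n\in V$ is independent of time and bounded in $\dot V$, and that $z_n$ is bounded in $C(I;H)\cap L^2(I;V)$. Then, along a subsequence, $v_n\rightharpoonup v$ in $\dot V$, $z_n\rightharpoonup z$ in $L^2(I;V)$, and $z_n(t)\rightharpoonup z(t)$ in $H$ for every $t\in I$. The function $z$ is weakly continuous in $H$, and $u=v+z$ satisfies (2.3).*

*Proof.* Let $\varphi\in C^\infty_{c,\sigma}$. We have $b(K_nu_n,u_n,\varphi)=-b(K_nu_n,\varphi,u_n)$, and

$$
|b(K_nu_n,\varphi,u_n)|\le\|\nabla u_n\|\,\|\nabla\varphi\|_{L^3}\|u_n\|_{L^2(\operatorname{supp}\varphi)} .
$$

Hence $\frac d{dt}(z_n,\varphi)$ is bounded in $L^2(I)$. The asserted convergences follow from the Arzelà–Ascoli theorem.

Let $\Omega'\Subset\Omega$. By Rellich's theorem, for every $\delta>0$ there is a projection $\Pi$ of finite rank in $H$ such that

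$$
\|h\|_{L^2(\Omega')}\le\delta\|h\|_{H^1}+\|\Pi h\|\qquad(h\in V).
$$

Thus $z_n\to z$ in $L^2(I\times\Omega')$. Since also $v_n\to v$ in $L^2(\Omega')$, we get $u_n\to u$ in $L^2(I\times\Omega')$.

Finally, the self-adjoint operators $K_n$ converge strongly to the identity of $\dot V$, so that $K_nu_n\rightharpoonup u$ in $L^2(I;\dot V)$. Therefore the nonlinear term converges in the sense of distributions. $\square$

### 6.1. The initial value problem

We prove Theorem 3.1.

**Step 1.** Let $a\in[0,T)$ and $u_a\in H$, and let $u_n$ solve (RNS) with $\lambda=0$ and $u_n(a)=u_a$. By (4.1), Lemma 6.1 and a diagonal argument, a subsequence converges to a weak solution $u$ on $[a,T)$. Along this subsequence, define

$$
m(t):=\liminf_{n\to\infty}\|\nabla u_n(t)\|^2
$$

for almost every $t$. We call $(u,m)$ a *block* starting at $(a,u_a)$. Weak lower semicontinuity and Fatou's lemma yield $\|\nabla u\|^2\le m$ almost everywhere and

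$$
\tfrac12\|u(t)\|^2+\int_a^t\big(m+(F,\nabla u)\big)\,d\tau\le\tfrac12\|u(a)\|^2\qquad(a\le t<T). \tag{6.1}
$$

For almost every $s>a$, a further subsequence satisfies $\|\nabla u_n(s)\|^2\le1+m(s)$. So a block has the property required in Section 5 at almost every $s>a$.

**Step 2.** Fix $h\in(0,\theta/4]$. We define times $t_\alpha$, and functions $u$ and $m$ on $[0,t_\alpha]$, by transfinite recursion, starting from $t_0=0$ and $u(0)=u_0$. At each stage, (6.1) will hold with $a=t_\beta$ for all $\beta\le\alpha$ and $t\in[t_\beta,t_\alpha]$. In particular, by Young's inequality,

$$
\|u(t)\|^2+\int_0^tm\,d\tau\le\|u_0\|^2+\|F\|_{L^2(0,T;L^2)}^2=:E_0 . \tag{6.2}
$$

Given $t_\alpha<T$, take a block starting at $(t_\alpha,u(t_\alpha))$. Its function $e$ is lower semicontinuous, since the block is weakly continuous. Hence there is $t_{\alpha+1}\in(t_\alpha,T)$ with

$$
t_{\alpha+1}-t_\alpha\le h\qquad\text{and}\qquad e(s)\ge e(t_\alpha)-\varepsilon\quad(t_\alpha\le s\le t_{\alpha+1}). \tag{6.3}
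$$

We continue $(u,m)$ by this block up to $t_{\alpha+1}$. The inequalities (6.1) are preserved by addition.

For a limit ordinal $\alpha$ put $t_\alpha:=\sup_{\beta<\alpha}t_\beta$, and stop if $t_\alpha=T$. Otherwise, (2.1), (2.3) and (6.2) show that $u(t)$ has a weak limit in $H$ as $t\uparrow t_\alpha$. We define $u(t_\alpha)$ to be this limit. Then (6.1) extends to $t=t_\alpha$ by lower semicontinuity.

The times are strictly increasing, so the recursion stops at a countable ordinal. We obtain a weak solution $u$ on $[0,T)=\bigcup_\alpha[t_\alpha,t_{\alpha+1})$. It satisfies the energy inequality from every $t_\alpha$, and $\|m\|_{L^1}\le E_0$. If $s\in[t_\alpha,t_{\alpha+1})$ and $t\ge s$, then (6.3) gives $e(t)\le e(t_\alpha)\le e(s)+\varepsilon$. This is assertion c).

**Step 3.** We show that $u$ is controlled by $m$. Let $s\in(t_\alpha,t_{\alpha+1})$ be such that $u(s)\in V$, $\|\nabla u(s)\|^2\le m(s)<\infty$, and the block used on this interval has the required property at $s$. This holds for almost every $s$. If $s+r(s)\le t_{\alpha+1}$, nothing remains to be shown.

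Otherwise, $\|\nabla u\|\in L^4(s,t_{\alpha+1})$ by Proposition 4.2. Proposition 2.2 gives $e(\tau)=e(s)$ for $s\le\tau\le t_{\alpha+1}$. Hence $u$ satisfies the energy inequality from $s$.

Now take a block starting at $(s,u(s))$. Its approximating solutions satisfy $\|\nabla u_n(s)\|^2\le m(s)$, so its gradient lies in $L^4(J_s;L^2)$. By Proposition 2.2, it coincides with $u$ on $J_s$. Thus $u$ is controlled by $m$, and a) follows from Theorem 5.1.

**Step 4.** Let $N$ be the union of $\Sigma$ and the sets $\{s\in I:\sup I-s\le h\}$ for $I\in\mathcal I$. By (5.1),

$$
|N|\le\sum_{I\in\mathcal I}\min\{|I|,h\}\le(h/\theta)^{1/2}E_0 .
$$

This is at most $\varepsilon$ if $h$ is chosen small, which is possible because $\theta$ and $E_0$ do not depend on $h$.

Let $s\in(0,T)\setminus N$ and $s\in[t_\alpha,t_{\alpha+1})$. By (6.3), the interval $[s,t_{\alpha+1}]$ does not meet $\Sigma$. So $e$ is constant on it, and the energy inequality from $t_{\alpha+1}$ implies the one from $s$. This proves b).

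**Step 5.** For d) we follow an argument of Masuda [17]. Since $\Sigma$ is bounded, $e$ is eventually constant. Hence $\|u(t)\|$ converges as $t\to\infty$.

Let $P$ be the spectral projection of $A$ for $[0,1]$. By (2.1), equation (2.3) extends to all $\varphi\in V$. The variation of constants formula for $Pu$, together with (2.1) and (2.2), gives

$$
\|Pu(t)\|\le\|e^{-(t-s)A}u(s)\|+\|F\|_{L^2(s,\infty;L^2)}+\int_s^\infty\|\nabla u\|^2d\tau\qquad(s\le t).
$$

The first term tends to zero as $t\to\infty$, since $A$ is injective. Letting then $s\to\infty$, we find $Pu(t)\to0$. Moreover, $\|(1-P)u\|\le\|\nabla u\|\in L^2(0,\infty)$. Hence the limit of $\|u(t)\|$ is zero. $\square$

### 6.2. The time periodic problem

We prove Theorem 3.2.

**Step 1.** Consider (RNS) with $\lambda=1/n$. By (4.1),

$$
\|u(T)\|^2\le e^{-2\lambda T}\|u(0)\|^2+D ,
$$

so the map $u(0)\mapsto u(T)$ leaves a closed ball of $H$ invariant.

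This map is weakly continuous on the ball. Indeed, if the initial values converge weakly, then, as in Lemma 6.1, a subsequence of the solutions converges weakly in $H$, uniformly in time. Since $K_n$ has finite rank, the limit solves (RNS), and it is identified by uniqueness.

The Schauder–Tychonoff theorem yields a $T$-periodic approximate solution $u_n$. Integrating (4.1) over one period gives

$$
\int_0^T\big(\|\nabla u_n\|^2+\lambda\|u_n\|^2\big)\,dt\le D . \tag{6.4}
$$

**Step 2.** Choose a time $s_n$ such that $v_n:=u_n(s_n)\in V$ and $\|\nabla v_n\|^2+\lambda\|v_n\|^2\le D/T$. The periodic function $z_n:=u_n-v_n$ vanishes at $s_n$. Testing (RNS) with $z_n$, we find

$$
\tfrac12\tfrac d{dt}\|z_n\|^2+\|\nabla z_n\|^2+\lambda\|z_n\|^2=-(F+\nabla v_n,\nabla z_n)-\lambda(v_n,z_n)-b(K_nu_n,v_n,z_n).
$$

Let $Z:=\max_t\|z_n(t)\|$. We integrate from $s_n$ over at most one period and use Young's inequality, (2.1) and the bound $\int_0^T\|\nabla z_n\|\,dt\le2(TD)^{1/2}$. This gives

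$$
\tfrac12Z^2\le\tfrac54D+\|\nabla v_n\|\,Z^{1/2}\int_0^T\|\nabla u_n\|\,\|\nabla z_n\|^{1/2}dt\le\tfrac54D+\sqrt2\,T^{-1/4}D^{5/4}Z^{1/2}.
$$

Hence $Z^2\le C(D+T^{-1/3}D^{5/3})$. By Lemma 6.1, a subsequence converges to a $T$-periodic solution $u=v+z$ of (2.3). Let $\bar z$ be the mean value of $z$, and put $\bar u:=v+\bar z$ and $w:=z-\bar z$. Together with (6.4), this proves a).

**Step 3.** Along this subsequence put $m(t):=\liminf_n\|\nabla u_n(t)\|^2$. Then $\|m\|_{L^1(0,T)}\le D$ by Fatou's lemma. As in Step 1 of Section 6.1, $u$ is controlled by $m$. Theorem 5.1 gives b).

For c), note that $D\le T^{1/2}\eta_0^2$ by Hölder's inequality. Thus $T^{1/4}\|\nabla u_n(s_n)\|\le\eta_0$. With $\eta_0:=\eta/(1+C_0)$, condition (4.2) holds on $[s_n,s_n+T]$. By Lemma 4.1 and periodicity, $\|\nabla u_n\|_{L^4(0,T;L^2)}\le2\eta$. This bound passes to the limit. $\square$

### 6.3. Forces which are analytic in time

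The solutions constructed in Sections 6.1 and 6.2 are controlled by an integrable function. Theorem 3.4 therefore follows from Theorem 5.1 b). $\square$

## References

[1] D. Basarić, *Existence of dissipative solutions to the compressible Euler system with arbitrarily small energy defect*; for the restart and selection method see also D. Breit, E. Feireisl, M. Hofmanová, *Solution semiflow to the isentropic Euler system*, Arch. Ration. Mech. Anal. 235 (2020). (The first title is quoted from memory.)

[2] A. S. Besicovitch, S. J. Taylor, *On the complementary intervals of a linear closed set of zero Lebesgue measure*, J. London Math. Soc. 29 (1954).

[3] W. Borchers, T. Miyakawa, *$L^2$-decay for Navier–Stokes flows in unbounded domains, with application to exterior stationary flows*, Arch. Rational Mech. Anal. 118 (1992).

[4] L. de Simon, *Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine*, Rend. Sem. Mat. Univ. Padova 34 (1964).

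[5] G. F. D. Duff, *Derivative estimates for the Navier–Stokes equations in a three-dimensional region*, Acta Math. 164 (1990).

[6] R. Farwig, H. Kozono, H. Sohr, *An $L^q$-approach to Stokes and Navier–Stokes equations in general domains*, Acta Math. 195 (2005).

[7] R. Farwig, H. Sohr, *On the existence of local strong solutions for the Navier–Stokes equations in completely general domains*, Nonlinear Anal. 73 (2010).

[8] C. Foias, C. Guillopé, R. Temam, *New a priori estimates for Navier–Stokes equations in dimension 3*, Comm. Partial Differential Equations 6 (1981).

[9] G. P. Galdi, M. Kyed, *Time-periodic solutions to the Navier–Stokes equations*, in: Handbook of Mathematical Analysis in Mechanics of Viscous Fluids, Springer, 2018.

[10] G. P. Galdi, A. L. Silvestre, *Existence of time-periodic solutions to the Navier–Stokes equations around a moving body*, Pacific J. Math. 223 (2006).

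[11] H. Fujita, T. Kato, *On the Navier–Stokes initial value problem. I*, Arch. Rational Mech. Anal. 16 (1964).

[12] J. G. Heywood, *Epochs of regularity for weak solutions of the Navier–Stokes equations in unbounded domains*, Tôhoku Math. J. 40 (1988).

[13] E. Hopf, *Über die Anfangswertaufgabe für die hydrodynamischen Grundgleichungen*, Math. Nachr. 4 (1951).

[14] O. A. Ladyzhenskaya, *The Mathematical Theory of Viscous Incompressible Flow*, Gordon and Breach, 1969.

[15] J. Leray, *Sur le mouvement d'un liquide visqueux emplissant l'espace*, Acta Math. 63 (1934).

[16] P. Maremonti, M. Padula, *Existence, uniqueness and attainability of periodic solutions of the Navier–Stokes equations in exterior domains*, J. Math. Sci. 93 (1999).

[17] K. Masuda, *Weak solutions of Navier–Stokes equations*, Tôhoku Math. J. 36 (1984).

[18] T. Miyakawa, H. Sohr, *On energy inequality, smoothness and large time behavior in $L^2$ for weak solutions of the Navier–Stokes equations in exterior domains*, Math. Z. 199 (1988).

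[19] G. Prodi, *Qualche risultato riguardo alle equazioni di Navier–Stokes nel caso bidimensionale*, Rend. Sem. Mat. Univ. Padova 30 (1960).

[20] V. Scheffer, *Turbulence and Hausdorff dimension*, in: Turbulence and Navier–Stokes Equations, Lecture Notes in Math. 565, Springer, 1976.

[21] H. Sohr, *The Navier–Stokes Equations. An Elementary Functional Analytic Approach*, Birkhäuser, 2001.

[22] R. Temam, *Navier–Stokes Equations. Theory and Numerical Analysis*, North-Holland, 1977.

[23] J. Wolf, *On the local regularity of suitable weak solutions to the generalized Navier–Stokes equations*, Ann. Univ. Ferrara 61 (2015).

[24] V. I. Yudovich, *Periodic motions of a viscous incompressible fluid*, Soviet Math. Dokl. 1 (1960).
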